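\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\SL{\mathrm{SL}}
\newcommand\tr{\mathrm{tr}}
\newcommand\lk{\mathrm{lk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove that the Kontsevich integral of a closed two-component link is unchanged by inversion, modulo Jacobi diagrams having a component with six or more loops. In particular, no rational finite type invariant of order at most $9$ distinguishes such a link from its inverse. The proof reduces chord diagrams on two circles to Jacobi diagrams with commuting legs of two colours, and then kills the odd ones by parity arguments on short cycles. We also show that the rational finite type concordance invariants of two-component links are precisely the polynomials in the linking number. The orientation problem remains open from six loops onwards.
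\end{abstract}

\title{Orientation of two-component links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The inverse $-L$ of an oriented link $L$ is obtained by reversing all of its components. The orientation problem asks whether a finite type invariant can take different values on $L$ and $-L$. Over $\Q$, inversion acts on a Jacobi diagram with $k$ legs as multiplication by $(-1)^k$, so the problem is to decide whether all diagrams with an odd number of legs vanish.

For knots, such diagrams vanish for elementary reasons when they have at most two loops. Moskovich and Ohtsuki \cite{MO} dealt with three loops, and Kuperberg \cite{Kup} with four. For links with at least six components, finite type invariants do detect orientation, by Lin \cite{Lin}. Duzhin and Karev \cite{DK} found an invariant of order $7$ which detects the orientation of string links with two strands, leaving open the case of closed links with two components.

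That case is the subject of this paper. We do not settle it, but we show that the answer is negative up to five loops, in all degrees. This is in contrast with string links, for which odd diagrams occur even among trees. The reason for the difference is that closing the strands forces the legs to commute.

\begin{theorem*}[\ref{spanthm}]
Choose homogeneous representatives for a basis of the space of connected Jacobi diagrams with commuting legs of two colours. Then products of these representatives span the space of rational chord diagrams on two circles.
\end{theorem*}

Diagrams with commuting legs were used for links by Rozansky \cite{Roz}, in his expansion around abelian connections. Theorem \ref{spanthm} is an elementary statement in the same spirit, with no denominators in the legs and no hypothesis on the link. Combined with a theorem of Habegger and Masbaum \cite{HM}, it completely answers the question for concordance invariants.

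\begin{corollary*}[\ref{conccor}]
Every rational finite type concordance invariant of two-component links is a polynomial in the linking number.
\end{corollary*}

In Section \ref{commsn} we prove the vanishing result needed for the orientation problem.

\begin{theorem*}[\ref{twocolthm}]
A connected Jacobi diagram with commuting legs of two colours vanishes if it has at most five loops and an odd number of legs.
\end{theorem*}

We follow \cite{MO,Kup} in encoding legs as polynomials on the cohomology of a trivalent graph, and our treatment of bridges adapts that of \cite{Kup}. The main step is then to work modulo graphs with shorter cycles. The edges attached to a short cycle can be permuted freely in that quotient, which makes the polynomial invariant under translations by the holonomy of the cycle. With only two colours, two such translations remove a variable altogether, and the remaining variables are controlled by reflections.

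\begin{corollary*}[\ref{linkcor}]
For every two-component link $L$, the Kontsevich integrals of $L$ and $-L$ agree modulo diagrams having a component with at least six loops. No rational finite type invariant of order at most $9$ distinguishes $L$ from $-L$.
\end{corollary*}

The same two theorems recover the results of \cite{MO,Kup} for knots and extend them to six loops (Corollary \ref{knotcor}).

\subsection*{Notation and terminology}

All vector spaces are over $\Q$, and links are oriented and ordered. Our general references are \cite{BN,CDM}.

A diagram is a finite graph with univalent and trivalent vertices, together with a cyclic order at each trivalent vertex. The univalent vertices are called legs, and every component is required to have one. Diagrams are always taken modulo the AS and IHX relations. The degree is half the number of vertices, and the number of loops is the first Betti number. A connected diagram with $g$ loops and $k$ legs therefore has degree $g+k-1$. We call a diagram odd or even according to the parity of its number of legs.

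A strut is a component consisting of a single edge. A fork is a trivalent vertex adjacent to two legs. The skeleton of a connected diagram with at least one loop is obtained by repeatedly deleting legs and then erasing bivalent vertices, so is a circle or a trivalent graph. A bridge is an edge whose removal disconnects a graph.

We will use the following results of Vogel \cite[\S\S 3--4]{Vog}.
\begin{enumerate}
\item[(V1)] A connected diagram with one leg is zero.
\item[(V2)] A connected diagram with three labelled legs is totally antisymmetric in them.
\item[(V3)] The result of inserting such a three-legged diagram at a trivalent vertex of a connected diagram is independent of the choice of vertex.
\end{enumerate}

\tableofcontents

\section{Diagrams on two circles}

\subsection{Link relations}

\begin{definition}
Let $\cB$ be the space of diagrams whose legs are coloured $x$ or $y$, and let $\cP\subset\cB$ be the span of the connected diagrams. Disjoint union makes $\cB$ into the polynomial algebra $\Symm(\cP)$. Write $\sigma$ for the strut with one leg of each colour.

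Given a diagram $D$ with one further leg coloured $*$, let $\rho(D)\in\cB$ be the sum, over all $y$-legs of $D$, of the diagram obtained by attaching $*$ to the edge ending in that leg. The new vertex is oriented as $(*,y,\text{rest})$. Let $\cR\subset\cB$ be the span of the elements $\rho(D)$, which are known as the $y$-link relations.
\end{definition}

Let $\cA$ be the space of chord diagrams on two oriented circles modulo the 4T relation. Averaging over all ways of attaching the $x$-legs to the first circle and the $y$-legs to the second gives a surjection
\[
\chi\colon \cB\to\cA
\]
which kills $\cR$; see \cite{BN} and \cite[\S 5.2]{BGRT}. Reversing both circles defines an involution $S$ of $\cA$, and $S\chi(D)=(-1)^k\chi(D)$ when $D$ has $k$ legs.

\begin{definition}
Let $\cJ_g\subset\cA$ be the image under $\chi$ of the span of those diagrams which have a component with at least $g$ loops.
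\end{definition}

\subsection{Removing forks}

\begin{definition}\label{Ndef}
Let $\cI\subset\cP$ be the span of the diagrams containing a fork. Fix a complement $\cN$ to $\cI$ in $\cP$ which is homogeneous with respect to the numbers of loops, of $x$-legs and of $y$-legs.
\end{definition}

By IHX, the relations $\cI$ say that adjacent legs on an edge commute. Every tree other than a strut contains a fork, so the part of $\cN$ with no loops is spanned by the three struts. In particular, $\sigma\in\cN$.

\begin{theorem}\label{spanthm}
We have $\cB=\Symm(\cN)+\cR$. Hence the map $\chi\colon\Symm(\cN)\to\cA$ is surjective.
\end{theorem}
\begin{proof}
Take a diagram $D=\sigma^jE$, where $E$ contains a fork and has no component equal to $\sigma$. We claim that
\[
D\in\sigma^{j+1}\cB+\cR.
\]
If the two legs of the fork have the same colour, then $D=0$ by AS. Otherwise, form $E'$ from $E$ by replacing the fork and its two legs with a single leg $*$, and consider the relation $\rho(\sigma^{j+1}E')$. Attaching $*$ to one of the $j+1$ copies of $\sigma$ recreates the fork, with the same orientation in each case. Attaching it to a $y$-leg of $E'$ leaves all of those struts intact. Thus
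\[
\rho(\sigma^{j+1}E')\in\pm(j+1)D+\sigma^{j+1}\cB,
\]
which proves the claim.

Since $\cB=\Symm(\cN)\oplus\cI\cB$ and $\sigma\in\cN$, it follows that
\[
\sigma^j\cB\subset\Symm(\cN)+\sigma^{j+1}\cB+\cR
\]
for all $j\ge 0$. All of these subspaces are graded by degree, and $\sigma^j\cB$ vanishes in degrees below $j$, so the theorem follows by iteration.
\end{proof}

\begin{remark}
For string links with two strands, the space of chord diagrams is $\cB$ itself. There, the trees with $k$ legs span a space of dimension $2N_{k-1}-N_k$, where $N_k$ is the dimension in degree $k$ of the free Lie algebra on two generators \cite{HM}. This grows exponentially, and equals $4$ when $k=9$. Theorem \ref{spanthm} shows that none of these trees, apart from the struts, is needed as a generator for closed links.
\end{remark}

\begin{corollary}\label{conccor}
Every $\Q$-valued finite type invariant of two-component links which is invariant under concordance is a polynomial in the linking number.
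\end{corollary}
\begin{proof}
Let $v$ be such an invariant, of order at most $n$, and let $w\colon\cA_n\to\Q$ be its symbol. Composing $v$ with closure gives a finite type concordance invariant of string links. By \cite[\S 15]{HM}, the symbol of any such rational invariant vanishes on diagrams having a component which is not a tree. Thus $w$ kills $\cJ_1$.

By Theorem \ref{spanthm}, the space $(\cA/\cJ_1)_n$ is spanned by monomials in the three struts, so has dimension at most $\binom{n+2}{2}$. For $a+b+c=n$, let $w_{abc}$ be the characteristic function of the chord diagrams with $a$ chords on the first circle, $b$ chords joining the circles, and $c$ chords on the second. These functions are insensitive to the order of the endpoints of the chords, so they satisfy 4T and kill every diagram with a trivalent vertex off the circles. They are linearly independent, so they form a basis for the dual of $(\cA/\cJ_1)_n$.

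Because $v$ is an invariant of unframed links, $w$ kills diagrams with an isolated chord. It is therefore a multiple of $w_{0n0}$, and hence of the symbol of $\lk^n$. Subtracting a multiple of $\lk^n$ from $v$, we conclude by induction on $n$.
\end{proof}

\section{Diagrams with commuting legs}\label{commsn}

Cutting a bridge creates a leg of a new colour, so we have to allow a few legs with colours other than $x$ and $y$.

\begin{definition}
Given a finite-dimensional vector space $V$ and $g\ge1$, let $\cP_g(V)$ be the space of connected diagrams with $g$ loops and with legs labelled multilinearly by $V$, modulo diagrams containing a fork.

We always take $V=V_0\oplus V_1$, where $V_0=\Q x\oplus\Q y$. Say that a diagram has defect $s$ if exactly $s$ of its legs are labelled by elements of $V_1$ and the rest by elements of $V_0$.
\end{definition}

The space $\cP_g(V)$ is graded by the defect and by the number of legs. The part of $\cN$ with $g$ loops is isomorphic to $\cP_g(V_0)$.

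\subsection{Labelled graphs}

\begin{definition}
Let $\Gamma$ be a connected vertex-oriented trivalent graph with $g\ge 2$ loops. A labelling of $\Gamma$ is a $1$-cochain $h$ with values in $V$, and the holonomy of an oriented cycle is the sum of the labels along it.

Define $[\Gamma,h]$ to be the formal sum, over all families $(n_e)$ of non-negative integers, of $\prod_e 1/n_e!$ times the diagram obtained by attaching $n_e$ legs labelled $h_e$ to each oriented edge $e$. The new vertices are oriented as (incoming, leg, outgoing).
\end{definition}

By AS, this is independent of the orientations chosen for the edges. The following is one half of \cite[Lemma 3.1]{Kup}.

\begin{lemma}\label{labellemma}
\begin{enumerate}
\item The series $[\Gamma,h]$ depends only on the class of $h$ in $\mathrm{H}^1(\Gamma,V)$.
\item The series $[\Gamma,h]$ satisfy AS at every vertex of $\Gamma$, and IHX at every edge with distinct endpoints and label $0$.
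\item Their homogeneous components span $\cP_g(V)$.
\item A diagram with a leg attached to a bridge of its skeleton is zero in $\cP_g(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By IHX, the three ways of attaching a leg next to a vertex, on edges oriented away from it, have sum zero. Since legs on an edge commute, the derivative of $[\Gamma,h]$ in the direction of any coboundary vanishes, which gives (1). Statement (4) follows because a cochain supported on a bridge is a coboundary. Statement (2) is immediate. For (3), a diagram without forks consists of legs attached directly to its skeleton $\Gamma$, so it can be recovered from $[\Gamma,h]$ by polarisation.
\end{proof}

\subsection{Bridges}

The next lemma is the argument for bridges from \cite{Kup}, supplemented by (V1)--(V3) to deal with pieces having few legs.

\begin{lemma}\label{bridgelemma}
Fix $g\ge2$ and $s\ge0$. Assume, for all $V$ and all $1\le g'<g$, that every odd diagram in $\cP_{g'}(V)$ with at least five legs and defect at most $s+1$ is zero. Then every odd diagram in $\cP_g(V)$ of defect at most $s$ whose skeleton has a bridge is zero.
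\end{lemma}
\begin{proof}
Cut the diagram $D$ at a point of the bridge, and colour both new legs with a new basis vector $z$, which we adjoin to $V_1$. This gives connected diagrams $D_1$ and $D_2$, each with between $1$ and $g-1$ loops and with defect at most $s+1$. Together they have two more legs than $D$, so one of them, say $D_1$, is odd.

Consider the operation of gluing $D_2$ to a diagram which has one $z$-leg and at least one loop. It respects AS and IHX, and preserves forks not involving $z$. It turns a fork involving $z$ into a leg attached to a bridge, which is zero by Lemma \ref{labellemma}(4). The operation is therefore well defined on diagrams with commuting legs. If $D_1$ has at least five legs, then $D=0$ by hypothesis, and if it has one leg then $D=0$ by (V1).

If $D_1$ has three legs, then by (V2) we may regard $D$ as the result of inserting $D_1$ at the vertex of a fork glued to $D_2$. By (V3), we can insert it at a trivalent vertex of $D_2$ instead. The resulting diagram contains a fork, so again $D=0$.
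\end{proof}

\subsection{Free cycles}\label{freesn}

For this subsection, fix $g\ge2$ and a linear functional $w$ on the part of $\cP_g(V)$ with $k$ legs and defect $s$. Set
\[
\varphi_{\Gamma}(h):=w([\Gamma,h]).
\]
This is a homogeneous polynomial of degree $k$ on $\mathrm{H}^1(\Gamma,V)$, and has degree $s$ in the $V_1$-components of the labels. We omit $\Gamma$ from the notation when it is clear.

Let $C$ be an embedded oriented cycle of length $m\ge 2$ in $\Gamma$, and let $a_1,\ldots,a_m$ be the half-edges leaving it, in cyclic order. We call these its spokes, and orient each vertex of $C$ as (incoming, spoke, outgoing). After changing $h$ by a coboundary, we may assume that every edge of $C$ has label $0$, except that the edge from $a_m$ to $a_1$ carries the holonomy $b$. Keeping the rest of the labelled graph fixed, write $\tr(b;a_1,\ldots,a_m)$ for the value of $\varphi$. Lemma \ref{labellemma} gives
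\begin{align}
\tr(b;\ldots,a_i,a_{i+1},\ldots)-\tr(b;\ldots,a_{i+1},a_i,\ldots)&=\pm\tr(b;\ldots,[a_i,a_{i+1}],\ldots),\label{swap}\\
\tr(b;a_1,a_2,\ldots,a_m)&=\tr(b;a_2,\ldots,a_m,\tilde a_1),\label{rotate}\\
\tr(b;a_1,\ldots,a_m)&=(-1)^m\tr(-b;a_m,\ldots,a_1).\label{reflect}
\end{align}
Here, $[a_i,a_{i+1}]$ means that the two spokes are joined at a new vertex, which is attached to the cycle by a single edge, and $\tilde a_1$ is the spoke $a_1$ with its label changed by $\pm b$. Equation \eqref{swap} is IHX, equation \eqref{rotate} comes from adding a coboundary at the first vertex, and equation \eqref{reflect} is AS applied to all $m$ vertices.

\begin{definition}
Say that $C$ is free if the right-hand side of \eqref{swap} vanishes for all orderings of the spokes, all $1\le i<m$ and all labellings.

Say that an edge can be shifted by $b$ if $\varphi$ is unchanged on adding any rational multiple of $b$ to its label.
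\end{definition}

\begin{lemma}\label{freelemma}
If $C$ is a free cycle of length $m$ and holonomy $b$, then
\begin{enumerate}
\item $\tr(b;a_1,\ldots,a_m)$ is symmetric in the spokes;
\item $\tr(-b;a_1,\ldots,a_m)=(-1)^m\tr(b;a_1,\ldots,a_m)$;
\item every spoke can be shifted by $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is \eqref{swap}, and the second then follows from \eqref{reflect}. By the first statement and \eqref{rotate}, we can add any integer multiple of $b$ to the label of a spoke. Since $\varphi$ is a polynomial, the same is true of rational multiples.
\end{proof}

The restriction on colours enters only through the following observation.

\begin{lemma}\label{shiftlemma}
Let $E$ be a set of edges of $\Gamma$, and let $b_1,\ldots,b_r$ be the holonomies of linearly independent cycles containing no edge of $E$. Assume that every edge in $E$ can be shifted by every $b_i$.
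\begin{enumerate}
\item If $r\ge\dim V$, then $\varphi$ is independent of the labels on $E$.
\item If $r\ge2$, then $\varphi$ has total degree at most $s$ in the labels on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both assertions can be checked for generic values of the $b_i$. In the first case, these span $V$. In the second, we have $V=\Q b_1\oplus\Q b_2\oplus V_1$, so $\varphi$ is unchanged when each label on $E$ is replaced by its projection to $V_1$ along $\Q b_1\oplus\Q b_2$. That projection is linear in the label, and $\varphi$ has degree $s$ in the $V_1$-components.
\end{proof}

Now assume that $g\ge3$ and that $\varphi$ vanishes on all graphs with a bridge. A digon is a pair of edges with the same two endpoints, and distinct digons of $\Gamma$ are disjoint. Joining the two spokes of a digon creates a bridge, so every digon is free.

\begin{definition}\label{markdef}
For $\Gamma$ without bridges, let $\Gamma'$ be obtained by contracting each digon to a marked point on an edge. We decorate the mark with the holonomy $c$ of the digon.
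\end{definition}

By Lemma \ref{freelemma}, we can regard $\varphi$ as a function of the marks and of a class in $\mathrm{H}^1(\Gamma',V)$. It is even in each mark, an edge can be shifted by any mark lying on it, and marks carry no direction. Thus $\varphi$ is invariant under isomorphisms of marked vertex-oriented graphs, and satisfies IHX at unmarked edges.

\begin{remark}\label{markrmk}
Suppose that a cycle of $\Gamma'$ has exactly one mark, and number the spokes so that the mark lies on the edge from $a_m$ to $a_1$. Then \eqref{swap} and \eqref{reflect} remain valid. Parts (1) and (2) of Lemma \ref{freelemma} therefore hold for this cycle whenever the right-hand sides of \eqref{swap} all vanish. That condition is automatic for $m=2$, since the graph in question has a bridge.
\end{remark}

\subsection{Vanishing up to five loops}

\begin{proposition}\label{mainprop}
If $k\ge5$ is odd, $g\ge 1$ and $g+s\le5$, then every diagram in $\cP_g(V)$ with $k$ legs and defect $s$ is zero.
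\end{proposition}
\begin{proof}
We use induction on $g$. A diagram of defect $s$ involves at most $s$ vectors from $V_1$, so we may assume that $\dim V\le 2+s$. Thus $\dim V\le3$ when $g=4$, and $\dim V=2$ when $g=5$.

For $g=1$, reflecting the circle multiplies a diagram with commuting legs by $(-1)^k$, so it vanishes. For $g\ge2$, take $w$ and $\varphi$ as in \S\ref{freesn}. By Lemma \ref{labellemma}(3), we have to show that $\varphi_{\Gamma}=0$ for all $\Gamma$. Since $\varphi_{\Gamma}$ is an odd function, it suffices to show that it is also even.

Lemma \ref{bridgelemma} and the inductive hypothesis show that $\varphi$ vanishes on graphs with a bridge. When $g=2$, this leaves only the theta graph. Give both of its vertices the same cyclic order of edges. The automorphism interchanging the vertices and reversing each edge then preserves orientations and acts as $-1$ on cohomology, so $\varphi$ is even.

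Now take $g\ge3$, and argue by descending induction on the number $d$ of digons in $\Gamma$. In a graph without bridges, a triangle is disjoint from all digons. Joining two of its spokes thus gives a graph with more than $d$ digons. We may therefore assume that \emph{every triangle of $\Gamma$ is free}.

The graph $\Gamma'$ of Definition \ref{markdef} has $g-d$ loops and $d$ marks. It is a circle or a trivalent graph without bridges, and of any two parallel edges in it, at least one is marked. The trivalent graphs without bridges are the theta graph for two loops, and $K_4$ and the ring of two digons for three loops. Those with four loops and at most one digon are the triangular prism, $K_{3,3}$, and $K_4$ with a digon inserted in one edge. There are five connected simple trivalent graphs with five loops. Calling $K_4$ minus an edge a diamond, we obtain the following possibilities for $\Gamma'$:
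\begin{enumerate}
\item[(a)] a circle with $g-1$ marks;
\item[(b)] a theta graph with at most one mark on each edge;
\item[(c)] a theta graph whose edges have $2$, $1$ and $0$ marks;
\item[(d)] a ring of two digons, each with one mark;
\item[(e)] $K_4$ with no marks;
\item[(f)] a diamond joined by two edges to one of: a mark, two marks in series, a digon with one mark, a second diamond;
\item[(g)] $K_4$ with one mark on each of two different edges;
\item[(h)] the prism, either unmarked or with one mark on a rung (an edge lying in neither triangle);
\item[(i)] $K_{3,3}$ with no marks;
\item[(j)] $K_{3,3}$ with one mark, or the prism with one mark on a triangle;
\item[(k)] $K_4$ with two vertices replaced by triangles, or $K_{3,3}$ with one vertex replaced by a triangle;
\item[(l)] the cube, or the M\"obius ladder with eight vertices.
\end{enumerate}
For fixed $g$ and $d$, we treat the cases in this order. Recall that $\varphi$ is even in every mark.

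\smallskip
(a) If $d=2$, the reflection of the circle fixing both marks negates its holonomy, so $\varphi$ is even. If $d\ge3$, then $g\ge4$, so $d\ge\dim V$. By Lemma \ref{shiftlemma}(1), $\varphi$ depends only on the marks, so it is even.

(b) The automorphism used above for $g=2$ fixes each mark, so $\varphi$ is even.

(c) Here $\dim V=2$, so $\varphi$ is independent of the label on the doubly marked edge. By Remark \ref{markrmk}, it is even in the holonomy of the cycle formed by the other two edges.

(d) By Remark \ref{markrmk}, $\varphi$ is even in the holonomy of each of the two digons of $\Gamma'$, and symmetric in the spokes of each. It depends on the labels $\ell_1,\ell_2$ of the two edges running from the first digon to the second only through $\ell_1-\ell_2$. Interchanging the spokes of both digons interchanges $\ell_1$ and $\ell_2$, so $\varphi$ is even.

(e) Here $g=3$, so $s\le2$. Number the vertices from $1$ to $4$, and let $t_i$ be the holonomy of the triangle opposite $i$. Then $t_1,t_2,t_3$ are co-ordinates on $\mathrm{H}^1(\Gamma,V)$. For $\{i,j,l\}=\{1,2,3\}$, the label on the edge $ij$ affects only the co-ordinate $t_l$, and this edge can be shifted by $t_i$ and $t_j$. Thus $\varphi$ is invariant under elementary matrices, and hence under $\SL_3(\Q)$, acting on $(t_1,t_2,t_3)$. It is therefore homogeneous of the same degree in each $t_i$. That degree is at most $2$ by Lemma \ref{shiftlemma}(2), so $\varphi=0$ unless $k\in\{0,3,6\}$. These values are excluded.

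(f) Let $u$ and $v$ be the holonomies of the two triangles in the diamond. The two edges leaving the diamond form a cut, so their dual cohomology classes agree up to sign. One can be shifted by $u$ and the other by $v$, so each can be shifted by both. If $g=4$, they can also be shifted by the mark. In either case, Lemma \ref{shiftlemma}(1) shows that $\varphi$ is independent of their labels.

Thus $\varphi$ is a function of $(u,v)$ and of the holonomies on the other side of the cut. Each of the two triangles has a spoke lying in the other, so $\varphi$ is invariant under $\SL_2(\Q)$ acting on $(u,v)$. In particular it is invariant under $(u,v)\mapsto(-u,-v)$. It is also even in the remaining holonomies: this is known for marks, follows from Remark \ref{markrmk} for a marked digon, and holds for a second diamond by the argument just given.

(g) Here $\dim V=2$. Let the marks be $c_1,c_2$. First suppose that the marked edges are adjacent. They are then spokes of a free triangle, of holonomy $u$ say. Each can be shifted by $u$ and by its own mark, so $\varphi$ is a function $f(u,c_1,c_2)$.

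Now let $a,a'$ be the two ends of one marked edge and $e,e'$ those of the other. Equation \eqref{swap} gives
\[
\tr(u;a,e,a',e')-\tr(u;e,a,a',e')=\pm\tr(u;[a,e],a',e').
\]
The first graph is $K_4$ with two opposite edges marked. The second is of type (d), so contributes $0$, and the third is $K_4$ with two adjacent edges marked. Hence $\tr(u;a,e,a',e')=\pm f(u,c_1,c_2)$, which is independent of the labels on the marked edges. Equations \eqref{reflect} and \eqref{rotate} therefore give
\[
\tr(u;a,e,a',e')=\tr(-u;e',a',e,a)=\tr(-u;a',e,a,e').
\]
Since marks have no direction, this says that $f$ is even in $u$. Thus $f=0$, and $\varphi$ vanishes on both graphs.

(h) Both triangles are free; let their holonomies be $b,b'$. Each rung can be shifted by both, so $\varphi$ has degree at most $s$ in the labels $\ell_1,\ell_2,\ell_3$ of the rungs, which we orient from the first triangle to the second. If a rung is marked, then $s=0$. Otherwise $s\le1$, and $\varphi$ is symmetric in the $\ell_i$ by Lemma \ref{freelemma}(1). Its linear part then depends only on $\ell_1+\ell_2+\ell_3$, and must vanish, because adding the same vector to all the $\ell_i$ is a coboundary. In both cases, $\varphi$ depends only on $b$, $b'$ and the mark if there is one. It is odd in $b$ and odd in $b'$ by Lemma \ref{freelemma}(2), so it is even.

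(i) The IHX relation at any edge of $K_{3,3}$ expresses it in terms of two prisms.

(j) Here $\dim V=2$. Write the vertices of $K_{3,3}$ as $1,2,3$ and $1',2',3'$, with the mark $c$ on the edge $11'$, and let $q$ be the holonomy of the square $2\,2'\,3\,3'$. Apply IHX at the edge $22'$. One of the two resulting prisms has the mark on a rung, so contributes $0$ by (h). The other, which we call $P$, has a marked triangle through $1,1'$ and an unmarked triangle through $3,3'$. Hence $\varphi_{K_{3,3}}=\pm\varphi_P$.

The unmarked triangle of $P$ is free, has holonomy $\pm q$, and has $13'$ as a spoke. Thus the edge $13'$ of $K_{3,3}$ can be shifted by $q$. By symmetry, so can $12'$. The sum of the three edges at the vertex $1$ is a coboundary, so $11'$ can be shifted by $q$ as well. Since it can also be shifted by $c$, both $\varphi_{K_{3,3}}$ and $\varphi_P$ are independent of the label on the marked edge.

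On the other hand, joining two spokes of the marked triangle of $P$ gives a graph of type (f). By Remark \ref{markrmk}, once the other two edges of that triangle have been given label $0$, the function $\varphi_P$ is odd in the label on the marked edge. Hence $\varphi_P=0$, and so $\varphi_{K_{3,3}}=0$.

(k) For the first graph, contract the two triangles to vertices $T,T'$ of $K_4$, and call the other vertices $R,R'$. By Lemma \ref{freelemma}, $\varphi$ is a function of the holonomies $b,b'$ of the triangles and of a class $\ell\in\mathrm{H}^1(K_4,V)$. It is odd in $b$ and in $b'$, and is unaffected by permutations of the edges at $T$ or at $T'$. The edge $TT'$ can be shifted by $b$ and $b'$, so $\varphi$ only involves the restriction of $\ell$ to the complement of that edge. This complement is a subdivided theta graph with vertices $R,R'$. Orient $R$ as $(T,T',R')$ and $R'$ as $(T,T',R)$. Interchanging $R$ and $R'$ then preserves orientations and negates the restriction of $\ell$, so $\varphi$ is even.

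For the second graph, apply IHX at an edge of $K_{3,3}$ not meeting the triangle. This gives two prisms, each with one vertex replaced by a triangle, and both are isomorphic to the first graph.

(l) We now know that $\varphi$ vanishes on all graphs containing a cycle of length at most $3$, so every square is free. Each of the two remaining graphs consists of two disjoint squares joined by four edges. Those edges can be shifted by the holonomies $b,b'$ of both squares, so $\varphi$ depends only on $b$ and $b'$. It is even in each by Lemma \ref{freelemma}(2).
\end{proof}

\begin{theorem}\label{twocolthm}
For $1\le g\le5$, every odd diagram in $\cP_g(V_0)$ is zero. Moreover, for all $g\ge 1$, the diagrams in $\cP_g(V_0)$ with one or three legs are zero.
\end{theorem}
\begin{proof}
The second statement follows from (V1) and (V2), since two of any three legs have the same colour. The first then follows from Proposition \ref{mainprop} with $s=0$.
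\end{proof}

\begin{remark}
At six loops, Lemma \ref{bridgelemma} leads to three-loop diagrams of defect $3$, for which the argument of case (e) does not exclude the polynomial $\det(t_1,t_2,t_3)^3$. Going further thus requires a new treatment of bridges, as well as a longer list of graphs.
\end{remark}

\section{Orientation of links and knots}

\subsection{Links}

Write $Z(L)$ for the Kontsevich integral of a two-component link $L$. It takes values in the degree completion of $\cA$ modulo diagrams with an isolated chord, and satisfies $Z(-L)=SZ(L)$ (see \cite{BN,CDM}).

\begin{corollary}\label{linkcor}
The involution $S$ is the identity on $\cA/\cJ_6$, and on $\cA_n$ for all $n\le9$. Consequently, for every two-component link $L$,
\begin{enumerate}
\item $Z(L)$ and $Z(-L)$ agree modulo $\cJ_6$ in every degree, and
\item $v(L)=v(-L)$ for every $\Q$-valued finite type invariant $v$ of order at most $9$.
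\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{spanthm}, the $(-1)$-eigenspace of $S$ is spanned by the images of odd monomials in a homogeneous basis of $\cN$. Any such monomial has an odd factor. That factor is not a strut, so by Theorem \ref{twocolthm} it has at least six loops and at least five legs. The monomial therefore maps to $\cJ_6$, and has degree at least $6+5-1=10$. This proves the statements about $S$, and (1) follows.

For (2), set $v^-(L):=v(L)-v(-L)$, and suppose that $v^-$ is non-zero. Let $n\le9$ be its order. Its symbol is a non-zero functional $w$ on $\cA_n$ satisfying $w\circ S=-w$, which is impossible.
\end{proof}

\begin{remark}
The same proof shows that if the odd part of $\cP_g(V_0)$ vanishes for every $g$, then no rational finite type invariant detects the orientation of a two-component link. We do not know whether this hypothesis holds.
\end{remark}

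\subsection{Knots}

A cycle inside a diagram can play the part of a second link component, so that hypothesis would also settle the problem for knots.

\begin{proposition}\label{knotprop}
Take $g\ge1$, and assume that the odd part of $\cP_{g'}(V_0)$ vanishes for all $1\le g'<g$. Then every connected odd diagram with $g$ loops, all of whose legs are coloured $x$, is zero.
\end{proposition}
\begin{proof}
For a diagram $E\in\cB$ with $m\ge1$ legs coloured $y$, let $W(E)$ be the sum over all ways of gluing those legs to the spokes of a cycle of length $m$. Reflecting the cycle shows that $W(E)=0$ when $m$ is odd. By IHX, the sum of the ways of attaching an edge to each spoke in turn is zero, so $W$ kills $\cR$.

Take a connected diagram with $g$ loops and legs coloured $x$, and choose an embedded cycle in it. By IHX, permuting the spokes changes the diagram by terms in which the cycle is shorter. By induction on the length of the cycle, the diagram is a linear combination of elements $W(E)$. The relations $\cR$ are homogeneous for the numbers of legs of each colour, so by Theorem \ref{spanthm} we may take each $E$ to be a monomial in a homogeneous basis of $\cN$.

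We may also discard the terms for which $W(E)$ is disconnected or does not have $g$ loops. In the remaining terms, each factor of $E$ is disjoint from the cycle, so has fewer than $g$ loops. It is therefore even, by hypothesis or because it is a strut. Thus $E$ has an even number of legs. If $W(E)\ne0$, then an even number of these are coloured $y$, so $W(E)$ is even.
\end{proof}

Combining this with Theorem \ref{twocolthm} gives:

\begin{corollary}\label{knotcor}
Every connected diagram with legs of a single colour, at most six loops and an odd number of legs is zero.
\end{corollary}

\end{document}
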